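\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tabularx,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\sm}{\setminus}
\newcommand{\tpc}{\textsc{Trivially Perfect Completion}}
\DeclareMathOperator{\fn}{fn}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dpt}{dp}
\DeclareMathOperator{\last}{last}

\title{Trivially Perfect Completion Below the Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \tpc{} asks whether an $n$-vertex graph can be made
  $\{C_4,P_4\}$-free by adding at most $k$ edges. Drange, Fomin,
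  Pilipczuk and Villanger solved it in time
  $2^{\bigO(\sqrt k\log k)}+\bigO(kn^4)$, and suggested that an exponent
  of $o(\sqrt k)$ is impossible. We give a deterministic algorithm with
  running time
  \[
    2^{\sqrt k/(\log k)^{1/4-o(1)}}+\bigO(kn^4).
  \]
  It combines two results.
  \begin{itemize}
  \item For every integer $1\le t\le\sqrt k$, the problem reduces to
    $(2k/t^2)^{\bigO(t)}n^{\bigO(1)}$ instances with at most $2k/t$
    vertices each. In particular, it is solvable in time
    $2^{o(\sqrt k)}n^{\bigO(1)}$ if and only if it is solvable in time
    $2^{o(n)}$.
  \item The problem is solvable in time $2^{n/(\log n)^{1/2-o(1)}}$ and
    polynomial space. Here we use an ordering algorithm of Tan, which
    builds on the recent refutation of the Exponential Time Hypothesis.
  \end{itemize}
  We also give evidence that the constant $1/4$ is hard to raise. Any
  larger constant would give an algorithm for layered 3-CNF formulas
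  that beats both dynamic programming and the new subexponential
  algorithms for satisfiability.
\end{abstract}

\section{Introduction}

A graph is \emph{trivially perfect} if it has no induced cycle and no
induced path on four vertices. Our subject is the following problem.

\medskip\noindent
\begin{tabularx}{\textwidth}{|l X|}
  \hline
  \multicolumn{2}{|l|}{\tpc}\\
  Input: & A graph $G$ on $n$ vertices and an integer $k\ge0$.\\
  Parameter: & $k$\\
  Question: & Can $G$ be made trivially perfect by adding at most $k$ edges?\\
  \hline
\end{tabularx}
\medskip

The problem is a close relative of treedepth. Both ask for an
elimination forest of the input graph: treedepth minimizes the largest
depth of a vertex, and completion minimizes the sum of the depths.

\paragraph{Parameterized algorithms for completion problems}
Fomin and Villanger~\cite{FV13} discovered that \textsc{Minimum
Fill-in} has an algorithm with running time
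$2^{\bigO(\sqrt k\log k)}n^{\bigO(1)}$. Drange, Fomin, Pilipczuk and
Villanger~\cite{DFPV} obtained such algorithms for further graph
classes. Their main theorem solves \tpc{} in time
$2^{\bigO(\sqrt k\log k)}+\bigO(kn^4)$. The cubic kernel of
Guo~\cite{Guo} from which they start has since been improved to a
quadratic one~\cite{BBP,CK}, but we know of no published improvement of
the exponent. For the related problem \textsc{Feedback Arc Set in
Tournaments}, the exponent was brought down to $\bigO(\sqrt k)$ by
Feige~\cite{Feige} and by Karpinski and Schudy~\cite{KS}.

The square root itself was expected to be the limit. Drange et
al.~\cite[Section~6]{DFPV} argued against a running time of
$2^{o(\sqrt k)}n^{\bigO(1)}$ on the ground that it would yield a
$2^{o(n)}$ algorithm. Bliznets et al.~\cite{BCKMP} excluded both
running times under a hypothesis on \textsc{Min Bisection} that implies
the Exponential Time Hypothesis (ETH).

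In October 2026, ETH was refuted in two independent
preprints~\cite{Claude,OpenAI}. In particular, \textsc{3Sat} with $m$
clauses can be solved in time $2^{\bigO(m/\sqrt{\log m})}$;
see~\cite[Theorem~2.1]{JMNW} for this form of the result. Several graph
modification problems have since moved from $2^{\bigO(k)}$ to
$2^{o(k)}$~\cite{FS,KPSXZ,Tsur}. For our problem there are two
obstacles. First, to get below $2^{\sqrt k}$ in this way we can only
afford formulas of size $o(\sqrt{k\log k})$, which is far smaller than a
solution, or even a linear kernel. Second, an elimination forest takes
$\Theta(n\log n)$ bits to write down, so even a $2^{o(n)}$ algorithm
does not follow directly. Tan~\cite{Tan}, extending work of Tandon on
linear extensions, overcame the analogous obstacle for
\textsc{Bandwidth}, \textsc{Pathwidth} and \textsc{Interval Completion},
with running times measured in~$n$.

\paragraph{Our results}
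Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
  \tpc{} has a deterministic algorithm with running time
  $2^{\bigO(\sqrt k\,(\log\log k)^4/(\log k)^{1/4})}+\bigO(kn^4)$.
\end{quote}

We remove the first obstacle by reducing the problem to few instances
with roughly $\sqrt k$ vertices (Theorem~\ref{thm:reduction}). This
proves the converse of the implication noted by Drange et al. From
their paper we take the decomposition into blocks, the notion of a cheap
vertex, and dynamic programming over blocks. However, we list only some
of the blocks, namely those that cheap vertices pin down. The gaps
between these blocks are small and are filled by an exact algorithm. To
list the blocks we grow a connected set by branching, as
in~\cite{FV12}, and we count the branches by integer partitions, an idea
used for cuts of semi-complete digraphs in~\cite{FP}.

We remove the second obstacle by a reduction to Tan's ordering problem
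(Theorem~\ref{thm:exact}). The new point is to force a family of
intervals to be laminar with only $\bigO(\log\log n)$ bits per vertex.
Tan's theorem, stated as Proposition~\ref{prop:tan}, is the only result
from the recent preprints on which our algorithm depends, and we use it
as a black box.

In view of the bound for \textsc{3Sat}, one would hope for the exponent
$\sqrt{k/\log k}$. We do not reach it, and
Theorem~\ref{thm:layered} shows what any progress towards it entails.
\begin{quote}
  If $1/4$ can be replaced by $1/4+\varepsilon$ above, then 3-CNF
  formulas made of $(\log w)^{1/2+\varepsilon}$ layers of $w$ clauses
  can be decided in time $2^{o(w)}$.
\end{quote}

\paragraph{Organization of the paper}
Section~\ref{sec:param} contains the reduction to small instances and
derives the main theorem. Section~\ref{sec:exact} supplies the exact
algorithm, and Section~\ref{sec:lower} the reduction from layered
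formulas. Open questions are collected in Section~\ref{sec:conclusion}.

\paragraph{Notation and preliminaries}
Graphs are finite and simple, and logarithms are binary. The input
graph is $G=(V,E)$. Degrees and neighborhoods refer to $G$ unless a
subscript says otherwise. For $X\subseteq V$ we write
$N[X]=\bigcup_{v\in X}N[v]$ and $N(X)=N[X]\sm X$. We call $X$ connected
if $G[X]$ is, and we identify components with their vertex sets. Two
nodes of a rooted forest are \emph{comparable} if they are equal or one
is an ancestor of the other.

\section{Completion to trivially perfect graphs}\label{sec:param}

\begin{theorem}\label{thm:main}
  \tpc{} can be solved deterministically in time
  \[
    2^{\bigO\left(\sqrt k\,(\log\log k)^4/(\log k)^{1/4}\right)}+\bigO(kn^4).
  \]
\end{theorem}

We derive it from the exact algorithm of Section~\ref{sec:exact} and the
following reduction.

\begin{theorem}\label{thm:reduction}
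  Suppose that the size of a minimum completion of any graph with at
  most $h$ vertices can be computed in time $f(h)$. Then, for every
  integer $t$ with $1\le t\le\sqrt k$, an instance $(G,k)$ of \tpc{} can
  be solved in time
  \[
    (2k/t^2)^{\bigO(t)}\cdot f(\lfloor 2k/t\rfloor)\cdot n^{\bigO(1)}.
  \]
\end{theorem}

The reduction has three steps.
\begin{description}
\item[Step A.] We list a family of vertex sets that contains certain
  subtrees of an optimal elimination forest.
\item[Step B.] For each of these sets we list candidates for its topmost
  vertices.
\item[Step C.] We assemble a solution by dynamic programming. Each
  transition calls the exact algorithm on at most $2k/t$ vertices.
\end{description}

\subsection{Structure of trivially perfect graphs}

The \emph{closure} of a rooted forest $F$ is the graph joining all pairs
of distinct comparable vertices. Trivially perfect graphs are exactly
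the closures of rooted forests~\cite{Wolk}. In particular, adjacent
vertices of such a graph have nested closed neighborhoods.

An \emph{elimination forest} of $G$ is a rooted forest $F$ on $V$ whose
closure contains $G$. Let $\cost(F)$ be the number of edges of the
closure, and let $\tau(G)$ be the least cost of an elimination forest.
Thus $(G,k)$ is a yes-instance exactly when $\tau(G)\le|E|+k$. We
abbreviate $\tau(G[X])$ to $\tau(X)$. By $F_v$ we denote the set
consisting of $v$ and its descendants, and by $F[X]$ the forest on $X$
with the ancestor relation inherited from~$F$.

The following notions are those of~\cite{DFPV}, phrased for forests.

\begin{definition}[Block]
  Keep only those edges of $F$ that join a vertex to its only child.
  The vertex sets of the resulting paths are the \emph{bags} of $F$. A
  bag $B$ with highest vertex $v$ defines the \emph{block} $(B,D)$,
  where $D=F_v$. The \emph{tail} $Q$ of the block consists of $B$ and
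  all ancestors of $v$. Its \emph{children} are the blocks rooted at the
  children of the lowest vertex of~$B$.
\end{definition}

We often name a block by its set $D$. A block has no children or at
least two. If $H$ is the closure of an elimination forest $F$, then
\begin{equation}\label{eq:tail}
  N(D)\subseteq Q\sm B
  \qquad\text{and}\qquad
  N[D]\subseteq D\cup Q\subseteq N_H[u]\quad\text{for all }u\in Q.
\end{equation}
Permuting the vertices of a bag changes neither the closure nor the
blocks.

\subsection{Structure of minimum completions}

The first two parts of the next lemma are
from~\cite[Section~2.2]{DFPV}. We include the short proof.

\begin{lemma}\label{lem:structure}
  Let $F$ be an elimination forest of $G$ of minimum cost, and let
  $(B,D)$ be a block of~$F$.
  \begin{enumerate}[(i)]
  \item Every set $F_v$ is connected.
  \item Every vertex of $B$ has a neighbor in every child of the block.
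  \item Every vertex of $N(D)$ has a neighbor outside $N[D]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Otherwise, replace the subtree at $v$ by the forests $F[C]$ for
  the components $C$ of $G[F_v]$, and attach their roots to the parent
  of $v$, if there is one. This gives an elimination forest with fewer
  comparable pairs.

  (ii) Given $b\in B$, permute the bag so that $b$ is lowest. Then $F_b$
  is connected by~(i), and no edge joins two different children.

  (iii) A vertex $u\in N(D)$ lies in the bag of a block strictly above
  $D$. That block has a child disjoint from $D$. By~(ii), $u$ has a
  neighbor in this child, and the neighbor is comparable with no vertex
  of~$D$.
\end{proof}

The dynamic program will need forests with a prescribed path. For
$P\subseteq Z\subseteq V$, let $\tau(Z,P)$ be the least cost of an
elimination forest of $G[Z]$ in which $P$ is the vertex set of a
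downward path starting at a root. For $P=\emptyset$ there is no
restriction.

\begin{lemma}\label{lem:path}
  The number $\tau(Z,P)$ can be computed in polynomial time with two
  evaluations of $\tau$ on graphs with at most $|Z|$ vertices.
\end{lemma}
\begin{proof}
  Given an ordering of $P$ and a set $S\subseteq P$, let $\last(S)$ be
  the largest position of a vertex of $S$, with $\last(\emptyset)=0$.
  Let $\mu$ be the minimum, over all orderings, of
  \[
    \binom{|P|}2+\sum_C|C|\cdot\last(N(C)\cap P),
  \]
  where $C$ ranges over the components of $G[Z\sm P]$.

  We claim that $\tau(Z,P)=\tau(Z\sm P)+\mu$. For the upper bound,
  arrange $P$ in a path and hang an optimal forest of each $C$ below its
  last neighbor in $P$, or leave it separate if it has none. For the
  lower bound, take a forest as in the definition and delete $P$. What
  remains is an elimination forest of $G[Z\sm P]$, and each $C$ lies in
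  one of its trees. All vertices of that tree have the same ancestors in
  $P$, and these form an initial segment of the path containing
  $N(C)\cap P$.

  To compute $\mu$, define a graph $G'$ on $Z$ in which $P$ is a clique,
  $Z\sm P$ is independent, and every vertex of a component $C$ has
  neighborhood $N(C)\cap P$. Hanging the vertices of $Z\sm P$ from a
  path on $P$ shows that $\tau(G')\le\mu$. Conversely, every elimination
  forest of $G'$ orders the clique $P$ from top to bottom, and a vertex
  comparable with some $p\in P$ is comparable with all ancestors of $p$.
  Hence $\tau(G')=\mu$.
\end{proof}

\subsection{The algorithm}

We now prove Theorem~\ref{thm:reduction}. We may assume $k\le n^2$. Put
$h=\lfloor2k/t\rfloor$. For the analysis, suppose that $(G,k)$ is a
yes-instance, and fix an elimination forest $F$ of minimum cost, with
closure $H$. The running time bounds below do not depend on this
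supposition.

Let $\fn(v)$ be the number of edges of $E(H)\sm E$ at $v$. Call $v$
\emph{cheap} if $\fn(v)\le t$, and \emph{expensive} otherwise. Since
$\sum_v\fn(v)\le2k$, at most $h$ vertices are expensive.

\begin{definition}[Marked block]
  A block is \emph{branching} if at least two of its children contain
  cheap vertices. It is \emph{marked} if it is branching or its bag
  contains a cheap vertex.
\end{definition}

\paragraph{Step A. Enumeration}
We describe blocks by binary strings. An \emph{inversion} of a string is
a pair of positions of which the earlier holds $0$ and the later holds
$1$. A string is \emph{admissible} if it has length at most $n$, has at
most $2k$ inversions, and can be written as $\sigma'\sigma''$, where
$\sigma'$ has at most $2t$ ones and $\sigma''$ has at most $t$ zeros.

\begin{lemma}\label{lem:strings}
  There are at most $(12k/t^2)^{4t}n^{\bigO(1)}$ admissible strings, and
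  they can be listed within the same time bound.
\end{lemma}
\begin{proof}
  Consider strings of a given length with $p\le2t$ ones and at most $2k$
  inversions. The positions of the ones sum to at most
  $2k+p(p+1)/2\le6k$. There are $\binom{6k}p$ sequences of $p$ positive
  integers with sum at most $6k$, and each string accounts for $p!$ of
  them. The number of strings is therefore at most
  \[
    \frac{(6k)^p}{(p!)^2}\le\frac{(6k)^{2t}}{((2t)!)^2}
    \le\Bigl(\frac{6e^2k}{4t^2}\Bigr)^{2t}\le(12k/t^2)^{2t},
  \]
  where the first inequality uses $(2t)^2\le6k$. This bounds the choices
  for $\sigma'$, up to a polynomial factor. Reversing and complementing
  a string preserves its number of inversions, so the same bound applies
  to $\sigma''$. Prefixes of admissible strings are admissible, so a
  depth-first search lists them all.
\end{proof}

Given a vertex $v$, a set $R\subseteq V$ and a string $\sigma$, the
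following procedure grows a set $A$ of \emph{accepted} vertices. It
starts with $A=\{v\}$ and with no vertex \emph{rejected}. A
\emph{candidate} is a vertex of $N(A)$ that has not been rejected. While
there is a candidate, the procedure picks one, say $u$, preferring
vertices outside $R$ and breaking ties by a fixed order. It then uses
the first of these rules that applies.
\begin{enumerate}[(R1)]
\item If $N[u]\subseteq N[A]$, accept $u$.
\item If $\deg(u)>\deg(v)$, reject $u$.
\item Read the next bit of $\sigma$. Accept $u$ on $0$ and reject it on
  $1$.
\end{enumerate}
When no candidate is left, the procedure outputs $A$. If it runs out of
bits, it outputs nothing.

Let $\mathcal D$ be the family of outputs over all vertices $v$, all
admissible strings $\sigma$, and all sets $R=(N(x)\cap N(y))\sm\{b\}$
with $x,y,b\in V$. By Lemma~\ref{lem:strings}, we can construct
$\mathcal D$ in time $(2k/t^2)^{\bigO(t)}n^{\bigO(1)}$.

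\begin{lemma}[Enumeration Lemma]\label{lem:enum}
  Let $(B,D)$ be a block of $F$ of one of the following types:
  \begin{enumerate}[(1)]
  \item $|D|\le t$;
  \item $B$ contains a cheap vertex;
  \item the block is branching;
  \item the block is a child of a branching block.
  \end{enumerate}
  Then $D\in\mathcal D$.
\end{lemma}
\begin{proof}
  Let $v$ be a vertex of $D$ whose degree in $G$ is largest. Run the
  procedure from $v$ with any $R$, and in (R3) supply the bit $0$
  exactly when $u\in D$. Then every accepted vertex lies in $D$ and
  every rejected vertex lies in $N(D)$. For (R1) this follows from
  Lemma~\ref{lem:structure}(iii), and for (R2) from the choice of $v$.
  Since $D$ is connected, the output is $D$. It remains to show that,
  for a suitable $R$, the supplied string $\sigma$ is admissible. Its
  length is clearly at most~$n$.

  Every zero enlarges $N[A]$, because (R1) did not apply. Suppose that
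  $u$ is rejected by (R3) after $z$ zeros. Since (R2) did not apply, at
  that moment
  \[
    |N[A]|\ge|N[v]|+z\ge|N[u]|+z.
  \]
  By~\eqref{eq:tail} we have $N[A]\subseteq N[D]\subseteq N_H[u]$, so
  $\fn(u)\ge z$. Summing over all such $u$ shows that $\sigma$ has at
  most $2k$ inversions. We now find the factorization
  $\sigma=\sigma'\sigma''$ for each type.

  \medskip\noindent\textit{Type 1.} At most $t$ vertices are accepted,
  so $\sigma$ has at most $t$ zeros.

  \medskip\noindent\textit{Type 2.} Let $c\in B$ be cheap. Then
  $|N[D]|\le|N_H[c]|\le|N[c]|+t\le|N[v]|+t$. Hence $N[A]$ grows at most
  $t$ times, and again $\sigma$ has at most $t$ zeros.

  \medskip\noindent\textit{Type 3.} Let $Q$ be the tail, and let $x$ and
  $y$ be cheap vertices in different children. As
  $N_H(x)\cap N_H(y)=Q$, the set $R_0=N(x)\cap N(y)$ satisfies
  $R_0\subseteq Q$ and $|Q\sm R_0|\le2t$. Pick any $b\in B$ and use
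  $R=R_0\sm\{b\}$. Split $\sigma$ at the first moment when no candidate
  lies outside $R$. The vertices rejected before that moment belong to
  $N(D)\sm R\subseteq Q\sm R_0$, so $\sigma'$ has at most $2t$ ones.

  Consider $U=(D\sm B)\cup\{b\}$. By Lemma~\ref{lem:structure}, $U$ is
  connected and $D\subseteq N[U]$. It contains no rejected vertex and no
  vertex of $R$, so at the splitting moment $U\cap N(A)=\emptyset$. On
  the other hand, $U$ meets $N[A]$ because $v\in N[U]$. Connectivity now
  gives $U\subseteq A$, and hence $N[A]\supseteq D\cup N(x)$. From then
  on $N[A]$ can only gain vertices of $Q\sm N(x)$, of which there are at
  most $t$. Thus $\sigma''$ has at most $t$ zeros.

  \medskip\noindent\textit{Type 4.} Define $Q$, $x$, $y$ and $R_0$ as
  above for the parent block, and use $R=R_0=R_0\sm\{x\}$. Split
  $\sigma$ in the same way. Since $N(D)\subseteq Q$, the string
  $\sigma'$ has at most $2t$ ones. The connected set $D$ is disjoint
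  from $R$, so $A=D$ at the splitting moment, and $\sigma''$ has no
  zeros.
\end{proof}

\paragraph{Step B. Recovering the bags}
Let $\mathcal S$ consist of all pairs $(B',D)$ with $D\in\mathcal D$ and
$B'\ne\emptyset$ such that
\[
  B'=N(D_1)\cap D\ \text{ for some }D_1\in\mathcal D,
  \qquad\text{or}\qquad
  B'=\{u\in D:|D\sm N[u]|\le t\}.
\]
Then $|\mathcal S|\le|\mathcal D|^2+|\mathcal D|$.

\begin{lemma}\label{lem:bags}
  For every marked block $(B,D)$ there is a pair $(B',D)\in\mathcal S$
  such that $B'\subseteq B$, every cheap vertex of $B$ lies in $B'$, and
  $B'=B$ if the block is branching.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:enum}, $D\in\mathcal D$. If the block is branching,
  or has a child with at most $t$ vertices, then some child $D_1$ lies
  in $\mathcal D$. In this case $N(D_1)\cap D=B$ by
  Lemma~\ref{lem:structure}(ii).

  Otherwise $B$ contains a cheap vertex and every child has more than
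  $t$ vertices. Take $B'=\{u\in D:|D\sm N[u]|\le t\}$. It contains the
  cheap vertices of $B$ by~\eqref{eq:tail}. A vertex of a child has no
  neighbor in the other children, so it is not in $B'$.
\end{proof}

Fix such a set $B'$ for every marked block, and permute its bag so that
$B'$ is on top. We keep the name $F$ for the resulting forest.

\paragraph{Step C. Dynamic programming}
Let $\mathcal X$ consist of the components of $G$ and the components of
$G[D\sm B']$ for all $(B',D)\in\mathcal S$. We compute a value $\dpt(X)$
for each $X\in\mathcal X$, in order of increasing size. If $|X|\le h$,
we put $\dpt(X)=\tau(X)$. Otherwise $\dpt(X)$ is the minimum of
\begin{equation}\label{eq:dp}
  \tau(X\sm D,P)+|P|\,|D|+\binom{|B'|}2+|B'|\,|D\sm B'|+\sum_C\dpt(C),
\end{equation}
where $C$ ranges over the components of $G[D\sm B']$. The minimum is
taken over all $(B',D)\in\mathcal S$ and all sets $P$ satisfying
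\begin{equation}\label{eq:cond}
  D\subseteq X,\qquad|X\sm D|\le h,\qquad
  N(D)\cap X\subseteq P\subseteq X\sm D,\qquad|P\sm N(D)|\le t.
\end{equation}
An empty minimum is $+\infty$. We accept if the sum of $\dpt(X)$ over
the components $X$ of $G$ is at most $|E|+k$.

\begin{lemma}
  The algorithm accepts if and only if $(G,k)$ is a yes-instance.
\end{lemma}
\begin{proof}
  On any input, every finite value $\dpt(X)$ is the cost of an
  elimination forest of $G[X]$. To see this for~\eqref{eq:dp}, take a
  forest attaining $\tau(X\sm D,P)$, extend the path $P$ by the vertices
  of $B'$, and hang the inductively given forests of the components $C$
  from its end. Every edge from $D$ to $X\sm D$ ends in $P$, so this is
  an elimination forest, and its cost is~\eqref{eq:dp}. Hence
  no-instances are rejected.

  Now consider a yes-instance. Call $X$ \emph{relevant} if it is a
  component of $G$, or a component of $G[D\sm B']$ for a marked block
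  $(B,D)$ and its fixed set $B'$. Relevant sets belong to $\mathcal X$,
  and by Lemma~\ref{lem:structure}(i) each has the form $F_v$. It
  suffices to prove by induction that $\dpt(X)\le\cost(F[X])$ for every
  relevant $X$. This is clear if $|X|\le h$.

  Otherwise $X$ contains a cheap vertex. Let $u\in X$ be the lowest
  common ancestor of all cheap vertices of $X$, and let $(B,D)$ be the
  block with $u\in B$. Either $u$ is cheap or this block is branching,
  so the block is marked. We claim that $D\subseteq X$. If not, then $X$
  contains a nonempty proper part of the bag $B$. For a relevant set
  this forces $X=D\sm B'$ and $u\in B\sm B'$. But by
  Lemma~\ref{lem:bags}, $u\in B'$ both when $u$ is cheap and when the
  block is branching. This proves the claim.

  All cheap vertices of $X$ lie in $D$, so $|X\sm D|\le h$. Let $P$ be
  the set of vertices of $X\sm D$ that are ancestors of the vertices of
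  $D$. It contains $N(D)\cap X$. Every vertex of $P\sm N(D)$ is joined
  to every vertex of $D$ by an added edge. As $D$ contains a cheap
  vertex, $|P\sm N(D)|\le t$. Thus~\eqref{eq:cond} holds. Finally,
  \[
    \cost(F[X])=\cost(F[X\sm D])+|P|\,|D|+\binom{|B'|}2+|B'|\,|D\sm B'|
    +\sum_C\cost(F[C]).
  \]
  The first term is at least $\tau(X\sm D,P)$, and the sets $C$ are
  relevant. By induction, \eqref{eq:dp} is at most $\cost(F[X])$.
\end{proof}

For given $X$ and $D$ there are at most
$\sum_{i\le t}\binom hi\le(2ek/t^2)^t$ choices of $P$. So we
evaluate~\eqref{eq:dp} at most $(2k/t^2)^{\bigO(t)}n^{\bigO(1)}$ times,
and by Lemma~\ref{lem:path} each evaluation takes time
$2f(h)+n^{\bigO(1)}$. This proves Theorem~\ref{thm:reduction}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  As in~\cite{DFPV}, we first apply the kernel of Guo~\cite{Guo}. In
  time $\bigO(kn^4)$ it yields an equivalent instance with $\bigO(k^3)$
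  vertices and no larger parameter. We may assume that $k$ exceeds a
  suitable constant. Apply Theorem~\ref{thm:reduction} with
  \[
    t=\bigl\lceil\sqrt k\,(\log\log k)^3/(\log k)^{1/4}\bigr\rceil .
  \]
  Since $\log(2k/t^2)=\bigO(\log\log k)$, the factor
  $(2k/t^2)^{\bigO(t)}$ is within the claimed bound. For
  $h=\lfloor2k/t\rfloor$ we have $\log h=\Theta(\log k)$, so
  Theorem~\ref{thm:exact} gives
  \[
    \log f(h)=\bigO\Bigl(\frac kt\cdot\frac{(\log\log k)^6}{\sqrt{\log k}}\Bigr)
    =\bigO\Bigl(\frac{\sqrt k\,(\log\log k)^3}{(\log k)^{1/4}}\Bigr).\qedhere
  \]
\end{proof}

The next consequence does not depend on any algorithm for
satisfiability.

\begin{corollary}
  \tpc{} is solvable in time $2^{o(\sqrt k)}n^{\bigO(1)}$ if and only if
  it is solvable in time $2^{o(n)}$.
\end{corollary}
\begin{proof}
  The forward direction holds because we may assume $k\le n^2$.
  Conversely, let $f(h)=2^{o(h)}$. For each fixed
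  $0<\varepsilon\le1/2$, the choice $t=\lceil\varepsilon\sqrt k\rceil$
  gives the exponent
  $\bigO(\varepsilon\log(1/\varepsilon)\sqrt k)+o(\sqrt k)$. Run the
  algorithm for all $t$ in parallel and return the first answer.
\end{proof}

Likewise, dynamic programming over subsets gives
$f(h)=2^hh^{\bigO(1)}$. So Theorem~\ref{thm:reduction} with
$t=\lfloor\sqrt k\rfloor$ removes the factor $\log k$ from the exponent
of~\cite{DFPV} without using Section~\ref{sec:exact}.

\section{Completion in time subexponential in the number of vertices}
\label{sec:exact}

\begin{theorem}\label{thm:exact}
  For an $n$-vertex graph $G$, the number $\tau(G)$ can be computed
  deterministically in time
  $2^{\bigO(n(\log\log n)^6/\sqrt{\log n})}$ and polynomial space.
\end{theorem}

\paragraph{Ordering with prescribed letters}
An instance of this problem consists of $N$ \emph{elements}, a word of
length $N$, and a set of constraints. A solution is a bijection from the
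elements to the positions of the word that satisfies the constraints.
Each element \emph{receives} the letter at its position. A
\emph{precedence constraint} requires one given element to come before
another. A \emph{local constraint} involves a constant number of
elements. It may depend on their relative order, on the letters they
receive, and on how their positions compare with a constant number of
fixed positions.

\begin{proposition}[{\cite[Theorem~2]{Tan}}]\label{prop:tan}
  Instances with an alphabet of size $(\log N)^{\bigO(1)}$, with
  $N(\log N)^{\bigO(1)}$ local constraints and at most $N^2$ precedence
  constraints, can be solved deterministically in polynomial space and
  time $2^{\bigO(N(\log\log N)^{2+\gamma}/\sqrt{\log N})}$, where
  $\gamma=1/\log\frac{1+\sqrt5}2<1.45$.
\end{proposition}

Tan describes an interval supergraph by a start $s_v$ and an end $e_v$
for each vertex $v$, where $s_u$ must precede $e_v$ whenever
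$u\in N[v]$. We use this description, as well as Tan's constraints for
Boolean gates and for elements with two permitted positions. In
addition, we need the intervals to be laminar. Demanding this for every
pair would take $\Theta(n^2)$ local constraints, which is too many.
Instead we use a labeling in the spirit of heavy path
decompositions~\cite{ST}.

\subsection{Forests as labeled bracket words}

Let $\lambda=1+\lceil\log(1+\log n)\rceil$. A \emph{bracket} is a string
of $\lambda$ bits. The first bit says whether it is opening or closing,
and the remaining bits form an integer \emph{label}. We read a word of
brackets with an initially empty stack. An opening bracket pushes its
label, and a closing bracket pops the top entry.

\begin{definition}[Proper word]
  A word of $2n$ brackets is \emph{proper} if the stack ends empty and
  \begin{enumerate}[(P1)]
  \item every closing bracket finds its own label on top of the stack;
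  \item the labels on the stack are always non-increasing from bottom to
    top;
  \item if a closing bracket with label $j$ leaves another $j$ on top,
    then the next bracket is closing.
  \end{enumerate}
  Its \emph{cost} is the sum, over all opening brackets, of the height
  of the stack just before the bracket.
\end{definition}

Call the $2n$ symbols $s_v,e_v$, for $v\in V$, \emph{events}. A
\emph{realization} of a word is a bijection $\pi$ from the events to its
positions such that, for every $v$, the event $s_v$ gets an opening
bracket, $e_v$ gets a closing bracket with the same label, and
$\pi(s_u)<\pi(e_v)$ for all $u\in N[v]$. We do not require the brackets
of $s_v$ and $e_v$ to match each other.

\begin{lemma}\label{lem:words}
  The least cost of a proper word that has a realization is $\tau(G)$.
\end{lemma}
\begin{proof}
  Let $F$ be an elimination forest, and give each $v$ the label
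  $\lfloor\log|F_v|\rfloor$. No child has a larger label than its
  parent, and at most one child has the same label. Traverse $F$ depth
  first, visiting such a child last. Write an opening bracket on
  entering a vertex and a closing bracket on leaving it, both with the
  label of the vertex. The word is proper and has cost $\cost(F)$, and
  the traversal is a realization.

  Conversely, let $\pi$ realize a proper word. Let $r_v$ be the position
  of the closing bracket that matches the one at $\pi(s_v)$. The
  intervals $I_v=[\pi(s_v),r_v]$ are pairwise nested or disjoint. Under
  containment they form a forest on $V$ whose cost is that of the word.
  We must show that $I_u$ and $I_v$ intersect for every edge $uv$.

  Fix a label $j$. Divide the brackets with label $j$ into successive
  \emph{groups}, ending a group whenever the last $j$ leaves the stack.
  Each group has equally many opening and closing brackets. If a $j$ is
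  popped and another $j$ remains, then the latter is on top by (P2), and
  it is popped next by (P3). Hence the closing brackets of a group
  occupy consecutive positions of the word.

  For a vertex $v$ with label $j$, the group number of $e_v$ is at least
  that of $s_v$, because $\pi(s_v)<\pi(e_v)$. Summed over all such $v$,
  the two group numbers have the same total, so they agree for each $v$.
  Therefore $\pi(e_v)$ and $r_v$ are closing positions of one group, and
  no opening bracket lies between them. For an edge $uv$, the inequality
  $\pi(s_u)<\pi(e_v)$ thus implies $\pi(s_u)<r_v$. By symmetry
  $\pi(s_v)<r_u$, so the intervals intersect.
\end{proof}

Next we show that proper words are recognized by a few small circuits.
All our circuits are Boolean and have fan-in two.

\begin{proposition}[\cite{PF}]\label{prop:pf}
  For a fixed multitape Turing machine, the first $s$ steps on inputs of
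  a given length at most $s$ can be simulated by a circuit with
  $\bigO(s\log s)$ gates, constructible in time polynomial in $s$.
\end{proposition}

\begin{lemma}\label{lem:circuits}
  In time $2^{\bigO(n/\log n)}$ and polynomial space, one can list pairs
  $(\mathcal C,c)$, where $\mathcal C$ is a circuit with
  $\bigO(n\lambda^2)$ gates that accepts only proper words of cost $c$,
  such that every proper word is accepted by some listed circuit.
\end{lemma}
\begin{proof}
  Cut the $2n$ positions into segments of length
  $\beta=\lceil\log^3n\rceil$, the last one possibly shorter. The
  \emph{snapshot} after a prefix of a word records the stack, the cost
  so far, and whether (P3) forces the next bracket to be closing. By
  (P2), the stack is determined by the multiplicities of the
  $\bigO(\log n)$ labels, so a snapshot has $\bigO(\log^2n)$ bits. We go
  through all $2^{\bigO(n/\log n)}$ choices of snapshots at the segment
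  boundaries that begin with the initial snapshot and end with an empty
  stack. Let $c$ be the cost in the last snapshot. The circuit checks,
  for each segment, that it leads from one snapshot to the next without
  violating (P1)--(P3).

  Within a segment, only the top $\beta+1$ entries of the initial stack
  can ever be on top. Remove the entries below them from both snapshots.
  Their contribution to the cost is known, because the two stack heights
  determine the number of opening brackets in the segment. Subtract it
  from the prescribed increase in cost. We discard the choice if the
  removed entries do not also form the bottom of the second stack, if
  the two heights are incompatible with the length of the segment, or if
  the remaining increase lies outside $[0,\beta(2\beta+1)]$.

  The remaining test has an input of $\bigO(\beta\lambda)$ bits. A
  Turing machine performs it in $\bigO(\beta\lambda)$ steps, keeping the
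  stack on one tape, and the height and cost in counters of
  $\bigO(\log\beta)=\bigO(\lambda)$ bits on other tapes. By
  Proposition~\ref{prop:pf}, with the snapshot data hardwired, each
  segment needs $\bigO(\beta\lambda^2)$ gates.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  By Lemmata~\ref{lem:words} and~\ref{lem:circuits}, $\tau(G)$ is the
  least $c$ among the listed pairs $(\mathcal C,c)$ such that
  $\mathcal C$ accepts a word with a realization. We test this for each
  $\mathcal C$ by one call to Proposition~\ref{prop:tan}. If
  $\mathcal C$ has $g$ gates, the prescribed word is
  \[
    (0_1\,1_1\,0_2\,1_2\cdots0_\lambda\,1_\lambda)^{2n}\ (0_*\,1_*)^g .
  \]
  We call the $2n$ repetitions in the first part \emph{slots}. The
  \emph{bit} of an element is the letter it receives, without the
  subscript. There are three kinds of elements.
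  \begin{itemize}
  \item For each slot $i$ and each $a\le\lambda$ there is a
    \emph{blocker} $y_{i,a}$. It must occupy one of the positions
    $0_a,1_a$ of slot~$i$.
  \item For each event $x$ there are \emph{copies}
    $x^1,\dots,x^\lambda$. They must appear in this order, and $x^a$
    must receive $0_a$ or $1_a$.
  \item For each gate there are two elements, which must occupy the pair
    $0_*1_*$ reserved for that gate. The bit of the first one is the
    \emph{value} of the gate.
  \end{itemize}

  Under these constraints, each slot holds exactly one copy with
  superscript $a$, for every $a$. The slot number of $x^a$ is
  non-decreasing in $a$, and its sum over all events $x$ does not depend
  on $a$. Hence all copies of $x$ lie in one slot $\pi(x)$. The map
  $\pi$ is a bijection, and the bits of the copies in slot $i$ spell a
  bracket $\omega_i$. Conversely, every bijection $\pi$ and every word
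  $\omega=\omega_1\cdots\omega_{2n}$ arise together in this way.

  To make $\pi$ a realization of $\omega$, we fix the bits of $s_v^1$
  and $e_v^1$, require $s_v^a$ and $e_v^a$ to have equal bits for
  $a\ge2$, and require $s_u^1$ to precede $e_v^1$ for all $u\in N[v]$.
  The $a$th bit of $\omega_i$ is the negation of the bit of $y_{i,a}$,
  so every input of $\mathcal C$ can be read from a fixed element. One
  local constraint per gate ensures that its value is correct, and one
  more that $\mathcal C$ accepts.

  The instance has $N=4n\lambda+2g=\bigO(n(\log\log n)^2)$ elements,
  $2\lambda+2$ letters and $\bigO(N)$ local constraints. It is solved in
  time $2^{\bigO(n(\log\log n)^{4+\gamma}/\sqrt{\log n})}$, and there
  are $2^{\bigO(n/\log n)}$ instances.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The proof of Theorem~\ref{thm:main} balances dynamic programming against
the exact algorithm, and so it keeps only the square root of the
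latter's saving. We now show that the problem contains a form of
satisfiability with the same trade-off.

A 3-CNF formula is \emph{$(L,w)$-layered} if its clauses are given in
$L$ layers of at most $w$ clauses each, and every variable occurs in one
layer or in two consecutive layers.

\begin{theorem}\label{thm:layered}
  There is a polynomial-time reduction from satisfiability of
  $(L,w)$-layered formulas to \tpc{} with $k=\bigO(w^2L\log(2L))$.
\end{theorem}

\begin{corollary}\label{cor:layered}
  Let $\varepsilon>0$. If \tpc{} is solvable in time
  $2^{\bigO(\sqrt k/(\log k)^{1/4+\varepsilon})}n^{\bigO(1)}$, then
  $(L,w)$-layered formulas with $L\le(\log w)^{1/2+\varepsilon}$ can be
  decided in time
  $2^{\bigO(w\sqrt{\log\log w}/(\log w)^{\varepsilon/2})}=2^{o(w)}$.
\end{corollary}

For such formulas, dynamic programming over the layers gives
$2^{\bigO(w)}$, and the general \textsc{3Sat} bound gives
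$2^{\bigO(w(\log w)^\varepsilon)}$. We are not aware of a $2^{o(w)}$
algorithm. The corollary is thus a barrier relative to present
knowledge, and not a proof of impossibility. The case $L=1$ of the
theorem also excludes an exponent $k^{1/2-\varepsilon}$ under the
Satisfiability Hypothesis of Stearns and Hunt, discussed in~\cite{SH}.

Each layer will be encoded by a covering problem among three cliques, an
idea used by Bonnet~\cite{Bonnet} for treewidth. We connect the layers
along a balanced tree.

\paragraph{The covering instance}
By adding empty layers and repeating literals, assume that $L$ is a
power of two and that every clause has three literals. By assigning
unused variables to pairs of layers, assume that any two consecutive
layers share exactly $3w$ variables.

For each layer $i$, let $\Gamma_i$ be the textbook \textsc{Vertex Cover}
graph. It has an edge $x_i\bar x_i$ for each variable $x$ of the layer
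and a triangle for each clause, whose vertices are joined to the
respective literals. Call these variable edges and triangles
\emph{cells}. For each variable $x$ shared by layers $i$ and $i+1$, add
two \emph{links} $x_i\bar x_{i+1}$ and $\bar x_ix_{i+1}$. Let $\Gamma$
be the resulting graph, and let $\kappa$ be its number of vertices minus
its number of cells.

A vertex cover omits at most one vertex from each cell, so it has size
at least $\kappa$. A cover of size $\kappa$ picks one literal from each
variable edge, and the links make the choices in different layers agree.
Hence such a cover exists exactly when the formula is satisfiable.

\paragraph{Construction}
Take a complete binary tree with leaves $r_1,\dots,r_L$ from left to
right, and call its internal nodes \emph{upper}. The lowest common
ancestor $u_i$ of $r_i$ and $r_{i+1}$ runs through each upper node
exactly once. Give $r_i$ two children $a_i,d_i$, and give $d_i$ two
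children $b_i,c_i$. Call the resulting tree $T$, and write $T_\nu$ for
the set of nodes in the subtree at~$\nu$.

Let $M=Cw$ for a sufficiently large integer constant $C$. Until we bound
$k$, the constants hidden in $\bigO(\cdot)$ are independent of $C$. Each
vertex of $G$ has a \emph{home} in $T$, and any two vertices with
comparable homes are adjacent. The vertices, and the remaining
\emph{special} edges, are as follows.
\begin{itemize}
\item Each node $\nu$ is the home of a set $K_\nu$ of \emph{anchors}. It
  has size $2M$ for the nodes $b_i$ and $c_i$, and size $M$ otherwise.
\item Each vertex $z$ of $\Gamma_i$ yields vertices $z^a,z^b,z^c$ with
  homes $a_i,b_i,c_i$, and special edges $z^az^b$ and $z^az^c$.
\item Each edge $yz$ of $\Gamma_i$, with its ends in an arbitrary order,
  yields the special edge $y^bz^c$.
\item Each link $e=yz$, with $y$ in layer $i$ and $z$ in layer $i+1$,
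  yields vertices $e^-,e^+$ with homes $c_i,c_{i+1}$, and special edges
  $y^be^-$, $e^-e^+$ and $e^+z^b$.
\end{itemize}
The \emph{apex} of a special edge is the lowest common ancestor of the
homes of its ends. Each node is the apex of $\bigO(w)$ special edges and
the home of $\bigO(w)$ non-anchors.

A \emph{placement} $p$ assigns a node of $T$ to each vertex of $G$,
subject to three conditions. Anchors stay at home. For each link $e$
between layers $i$ and $i+1$, exactly one of $e^-,e^+$ goes to $u_i$.
Every other vertex goes to a node on the path from its home to the node
$r_j$ above it. Let $H_p$ join any two vertices placed on comparable
nodes. This graph is trivially perfect. Call $p$ \emph{feasible} if
$H_p$ contains $G$, that is, if every special edge has an end placed at
or above its apex.

\begin{claim}\label{cl:placement}
  For every trivially perfect supergraph $H$ of $G$ there is a feasible
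  placement $p$ with $|E(H_p)|\le|E(H)|$.
\end{claim}
\begin{proof}
  Call a node $\nu$ with children $\nu',\nu''$ \emph{broken} if
  $K_{\nu'}\cup K_{\nu''}$ is a clique of $H$. In that case, take a
  vertex of this clique with the smallest closed neighborhood in $H$,
  say in $K_{\nu''}$. As neighborhoods are nested, all of $K_{\nu'}$ is
  adjacent to all anchors of $T_{\nu''}$. This gives at least
  $M^2|T_\nu|/5$ edges of $H$ that lie in no graph $H_p$. Different
  broken nodes give different edges.

  Consider a special edge $xy$ whose apex $\nu$ is not broken. Choose
  $v'\in K_{\nu'}$ and $v''\in K_{\nu''}$ that are nonadjacent in $H$,
  and assume $N_H[y]\subseteq N_H[x]$. Then $x$ is adjacent to both $v'$
  and $v''$, which forces $N_H[v']\cup N_H[v'']\subseteq N_H[x]$. So $x$
  is adjacent in $H$ to every other vertex with home in $T_\nu$. We
  \emph{select} $x$ for this edge. For a special edge with a broken
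  apex, select either end. Place every vertex at the highest apex of an
  edge for which it was selected, or at home if there is none. This is a
  feasible placement~$p$.

  Let $xy$ be an edge of $H_p$ with $p(x)$ at or above $p(y)$. The home
  of $y$ lies in $T_{p(x)}$. Hence $xy\in E(H)$, unless $p(x)$ is broken
  and $x$ was selected for an edge with that apex. Therefore
  \[
    |E(H_p)|-|E(H)|\le\sum_{\nu\text{ broken}}
    \bigl(\bigO(wM|T_\nu|)-M^2|T_\nu|/5\bigr)\le0.\qedhere
  \]
\end{proof}

\paragraph{The budget}
Call a non-anchor \emph{low} if it is not placed on an upper node. Its
\emph{price} is the number of anchors that it gains as neighbors in
$H_p$, divided by $M$. At home the price is $0$. A vertex with home
$a_i$ pays $5$ at $r_i$. A vertex with home $b_i$ or $c_i$ pays $2$ at
$d_i$ and $3$ at $r_i$. Let $\Phi(p)$ be the total price of the low
vertices, and let $q(p)$ be the number of edges of $H_p$ between them.

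Every upper node holds exactly $M+6w$ vertices, and every other node
lies below exactly $\log L$ upper nodes. So the number of edges with an
end on an upper node does not depend on $p$. Moreover, $e^-$ and $e^+$
have equally many anchor neighbors at home. It follows that
\begin{equation}\label{eq:edges}
  |E(H_p)|=m_0+M\,\Phi(p)+q(p),
\end{equation}
where $m_0$ is independent of $p$.

A vertex $z$ of $\Gamma_i$ is \emph{out} if $z^a$ is at $r_i$ and
$z^b,z^c$ are at home. It is \emph{in} if $z^a$ is at home and $z^b,z^c$
are at $r_i$. The total prices are $5$ and $6$, respectively. A
placement, feasible or not, is \emph{ideal} if
\begin{itemize}
\item in every cell, one vertex is out and the others are in; and
\item for every shared variable, one of its links has $e^-$ at home and
  the other has $e^+$ at home.
\end{itemize}
The number of vertices on each node is the same in all ideal placements.
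They therefore give the same number $m^*$ of edges, and they all have
$\Phi=5|V(\Gamma)|+\kappa$. Set $k=m^*-|E(G)|$, a negative value
standing for a trivial no-instance. An ideal placement moves $\bigO(w)$
vertices to each node $\nu$, and each new edge joins such a vertex to a
vertex with home in $T_\nu$. Hence
\[
  k=\bigO\Bigl(wM\sum_\nu|T_\nu|\Bigr)=\bigO(w^2L\log(2L)).
\]
The following lemma completes the proof of Theorem~\ref{thm:layered}.

\begin{lemma}
  The graph $\Gamma$ has a vertex cover of size $\kappa$ if and only if
  $(G,k)$ is a yes-instance.
\end{lemma}
\begin{proof}
  Given such a cover, let its vertices be in and all others out. Each
  link has exactly one end in the cover. Keep the link vertex on that
  side at home and move the other one to $u_i$. This placement is ideal
  and feasible, so $(G,k)$ is a yes-instance.

  Conversely, Claim~\ref{cl:placement} gives a feasible placement $p$
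  with $|E(H_p)|\le m^*$. Call a vertex $z$ of $\Gamma_i$ \emph{bad} if
  it is neither in nor out. By feasibility, $z^a$ is then at $r_i$ and
  one of $z^b,z^c$ is away from home, so the three vertices pay at least
  $7$. Call a link \emph{bad} if its low vertex is away from home, in
  which case it pays at least $2$. Let $\eta$ be the total number of bad
  vertices and bad links.

  Let $Z$ consist of all vertices of $\Gamma$ that are not out, together
  with one end of each bad link. By feasibility, an edge of $\Gamma$
  with both ends out must be a bad link. So $Z$ is a vertex cover.
  Adding up the prices, we get
  \[
    \delta:=\Phi(p)-5|V(\Gamma)|-\kappa\ \ge\ (|Z|-\kappa)+\eta\ \ge\ 0.
  \]
  It remains to show that $\delta=0$.

  Call a cell \emph{spoiled} if it is contained in $Z$, contains a bad
  vertex, or contains an end of a bad link. At most
  $(|Z|-\kappa)+2\eta\le2\delta$ cells are spoiled. In every other cell,
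  one vertex is out and the rest are in. Suppose that neither cell of a
  shared variable is spoiled. Its two out vertices are not in $Z$, so
  they lie on different links, one in each layer. The link vertex next
  to an out vertex cannot be at home. As the link is not bad, this
  vertex is at $u_i$ and its partner is at home. Thus the two links are
  placed as in an ideal placement.

  Consequently, resetting the spoiled cells and the links at them turns
  $p$ into an ideal placement by moving $\bigO(\delta)$ vertices. In any
  placement a low vertex has $\bigO(w)$ low neighbors, so this changes
  $q$ by $\bigO(w\delta)$. By~\eqref{eq:edges},
  \[
    0\ge|E(H_p)|-m^*\ge M\delta-\bigO(w\delta).
  \]
  For large $C$ this forces $\delta=0$.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

We have shown that \tpc{} can be solved with an exponent of
$o(\sqrt k)$. By Corollary~\ref{cor:layered}, saving a larger power of
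$\log k$ requires progress on a question about satisfiability: can
formulas with $(\log w)^{1/2+\varepsilon}$ layers of $w$ clauses be
decided in time $2^{o(w)}$? We have not tried to optimize the powers of
$\log\log k$.

The exact algorithm uses polynomial space, while the parameterized one
stores a large table. Can the bound of Theorem~\ref{thm:main} be
achieved in polynomial space?

Finally, which other completion problems admit an analogue of
Theorem~\ref{thm:reduction}? \textsc{Interval Completion} is a natural
first case, since its exact algorithm is already available~\cite{Tan}.

\end{document}
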